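# Secrecy Capacities of Gaussian Interference Channels with a Helper or with Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity of the Gaussian wiretap channel with a helper is determined for an explicit open set of channels. On this set it is optimal for the helper to send white Gaussian noise at full power. The secrecy sum-rate capacity of the Gaussian interference channel with confidential messages is determined for a second such set, where wiretap coding and treating interference as noise are optimal. Both sufficient conditions are asymptotically sharp.

## I. Introduction

In an interference channel (IC) with secrecy constraints, each receiver is also an eavesdropper on the other link. Interference then lowers the rate of a link, but it can also hide a message. The secrecy capacity of a single Gaussian link was found in [1]. With a second transmitter, the problem is open in general.

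Tekin and Yener [2] showed that a second transmitter can raise the secrecy rate by sending Gaussian noise, which is called cooperative jamming. Tang *et al.* [3] gave inner and outer bounds for this wiretap channel with a helper. Liu *et al.* [4] introduced the IC with two confidential messages and gave achievable rates. One-sided channels were studied in [5], and further outer bounds appear in [6].

For fixed generic gains and large powers, structured codes outperform Gaussian codes [7], and the secure degrees of freedom are known [8]. Constant-gap approximations were obtained in [9]–[11]. These results leave open whether the Gaussian schemes of [2] and [4] are exactly optimal at finite power.

We study the real Gaussian IC

$$\mathbf y_1=\mathbf x_1+\sqrt a\,\mathbf x_2+\mathbf z_1,\qquad \mathbf y_2=\sqrt b\,\mathbf x_1+\mathbf x_2+\mathbf z_2,\tag{1}$$

where $0<a,b<1$, all vectors have block length $n$, and $\mathbf z_k\sim\mathcal N(\mathbf 0,\mathbf I)$. Transmitter $k$ maps a uniform message $W_k$ of rate $R_k$ and private randomness to $\mathbf x_k$, with $E\|\mathbf x_k\|^2\le nP_k$ and $P_k>0$. The pairs $(W_1,\mathbf x_1)$ and $(W_2,\mathbf x_2)$ are independent. A rate pair is achievable if receiver $k$ decodes $W_k$ with vanishing error probability and

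$$I(W_1;\mathbf y_2)=o(n),\qquad I(W_2;\mathbf y_1)=o(n).$$

Let $C_S$ be the supremum of $R_1+R_2$. Let $C_H$ be the supremum of $R_1$ when transmitter 2 has no message and only helps. The helper may send any random sequence, including a dummy codeword or a lattice point.

Without secrecy, the sum-rate capacity is known under noisy interference [12]–[14]; see also the recent stability result [15]. Shang, Chen, Kramer and Poor [16] extended the noisy-interference converse to vector channels. They treat the joint law of the channel noise and a genie's noise as a design variable, and choose it so that a Markov chain holds for the Gaussian inputs. The genie then costs nothing for those inputs, yet still yields a bound for all others.

In this paper we apply that idea to $C_H$ and $C_S$. Two new difficulties arise.

- The eavesdropper's output entropy must be bounded from below. For this we combine a genie of the above type with the entropy power inequality.
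- Given its message, a good wiretap code is far from Gaussian, so maximum-entropy bounds are loose. For this we use a nonlinear genie that makes the interference exactly Gaussian. Its cost is controlled by Talagrand's inequality [17], which Polyanskiy and Wu [18] applied to the Gaussian IC.

To our knowledge, neither $C_H$ nor $C_S$ was previously known on an open set of channels with $0<a,b<1$. We do not determine them for all parameters, and we do not determine the whole secrecy capacity region.

Section II states the results, Section III gives examples, and Section IV contains the proofs. We use the following notation.

- Logarithms are natural.
- $s_1=1+aP_2$ and $s_2=1+bP_1$ are the interference-plus-noise powers.
- $\mathbf g_r\sim\mathcal N(\mathbf 0,r\mathbf I)$ is independent of all vectors introduced before it.
- $D_s(\mathbf u)$ is the relative entropy of the law of $\mathbf u$ with respect to $\mathcal N(\mathbf 0,s\mathbf I)$.

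## II. Main Results

We first recall the achievable rates. Suppose both users employ Gaussian wiretap codes, and user 2 spends power $A\in[0,P_2]$ on Gaussian noise. By [4], the pair

$$\begin{aligned}R_1(A)&=\tfrac12\log\Big(1+\frac{P_1}{s_1}\Big)-\tfrac12\log\Big(1+\frac{bP_1}{1+A}\Big),\\ R_2(A)&=\tfrac12\log\frac{P_2+s_2}{A+s_2}-\tfrac12\log\frac{s_1}{1+aA}\end{aligned}\tag{2}$$

is achievable whenever both entries are nonnegative. The choice $A=P_2$ gives the jamming rate of [2],

$$R_J=\tfrac12\log\Big(1+\frac{P_1}{1+aP_2}\Big)-\tfrac12\log\Big(1+\frac{bP_1}{1+P_2}\Big).$$

The choice $A=0$ gives the sum rate

$$R_W=\tfrac12\log\frac{(P_1+s_1)(P_2+s_2)}{s_1^2s_2^2}.$$

### A. Secrecy capacity with a helper

**Theorem 1.** For the channel (1) with $bs_1<1$, suppose there exists $t>s_1$ such that, with $\xi=bP_1^2/(P_1+t)$,

$$t(1+\xi)(1+P_2+\xi)\le P_1(1+P_2)\tag{3}$$

and

$$a(1+P_2)\left[\frac1{s_1}+\frac1{t-s_1}+\frac b{1-bs_1}\right]\le\frac{\xi}{1+P_2+\xi}.\tag{4}$$

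Then $C_H=R_J$.

Under these conditions no structured jamming signal, dummy codebook or power control improves on white Gaussian noise. Condition (3) asks that the main link be sufficiently strong. Condition (4) asks that the helper harm the eavesdropper more than the intended receiver. With strict inequalities, they define an open set of channels.

The next result shows that (4) is sharp when the main link is strong.

**Proposition 1.** Fix $a\in(0,1)$, $P_2>0$ and the eavesdropper's signal-to-noise ratio $\gamma=bP_1>0$. For all sufficiently large $P_1$:

1. if $a(1+P_2)^2<(1-a)\gamma$, then $C_H=R_J$;
2. if $a(1+P_2)^2>(1-a)\gamma$, then $C_H>R_J$.

Part 1 is an equality at each finite, sufficiently large $P_1$, and it does not require $a$ to be small.

### B. Secrecy sum-rate capacity with confidential messages

**Theorem 2.** For the channel (1), suppose there exist $t_1\in(s_1,1/b)$ and $t_2\in(s_2,1/a)$ such that

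$$\rho_1:=\sqrt{\frac{2(1-at_2)}{s_1}}\ge1+b,\qquad \rho_2:=\sqrt{\frac{2(1-bt_1)}{s_2}}\ge1+a,\tag{5}$$

and

$$\frac1{b(P_1+t_1)}\ge\frac2{s_2}+\frac1{t_2-s_2}+\frac{a\rho_2^2}{(\rho_2-1)^2},\tag{6}$$

$$\frac1{a(P_2+t_2)}\ge\frac2{s_1}+\frac1{t_1-s_1}+\frac{b\rho_1^2}{(\rho_1-1)^2}.\tag{7}$$

Then $C_S=R_W$.

Theorem 2 is a secrecy counterpart of the noisy-interference theorem. Each user employs an ordinary wiretap code, each receiver treats interference as noise, and neither user jams. For weak cross links the conditions reduce to a simple threshold.

**Proposition 2.**

1. Let $0<\epsilon<1$. If $\max(a,b)\le\epsilon^3/250$ and $\max(bP_1,aP_2)\le1-\epsilon$, then $C_S=R_W$.
2. Let $bs_1<1$ and $as_2<1$. If $(1+a)(1+bP_1)>2$ or $(1+b)(1+aP_2)>2$, then $C_S>R_W$.

Thus, as the cross gains decrease, the scheme is exactly optimal when both interference-to-noise ratios are below one. It is strictly suboptimal when either is above one.

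## III. Numerical Results

**Example 1.** Let $a=0.05$, $b=0.1$, $P_1=100$ and $P_2=3$. With $t=2$, conditions (3) and (4) read $298.3\le400$ and $0.432\le0.710$. Hence $C_H=1.612$ nats. Without the helper the secrecy capacity is $1.109$. The Sato-type bound of [3], which minimizes $I(X_1,X_2;Y_1|Y_2)$ over the noise correlation, gives $1.638$.

**Example 2.** Let $b=0.2$, $P_1=P_2=P$, $a=0.08/P$ and $t=4$. As $P\to\infty$, the ratio of the two sides of (3) tends to $0.96$, and (4) tends to $0.122\le0.167$. Hence $C_H=R_J$ for all large $P$. This capacity grows like $\frac12\log P$, whereas without the helper it stays below $\frac12\log5$.

**Example 3.** Let $a=b=0.01$ and $P_1=P_2=40$. With $t_1=t_2=5$ we have $\rho_k=1.165$, and both (6) and (7) read $2.222\ge2.205$. Hence $C_S=3.050$ nats. Without secrecy constraints, the sum-rate capacity is $3.387$ by [12]–[14]. By Proposition 2, $R_W$ is not optimal at $P_1=P_2=99$.

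## IV. Proofs of the Main Results

### A. Preliminaries

Fix a code. Subtracting the mean of $\mathbf x_k$ lowers its power and changes no mutual information, so assume $E\mathbf x_k=\mathbf 0$. Define

$$\eta_k=\tfrac12\big(E\|\mathbf x_k\|^2-nP_k\big)\le0,$$

$$\varphi_k(\theta)=D_1\big(\sqrt{\theta/P_k}\,\mathbf x_k+\mathbf g_{1-\theta}\big),\qquad f_k(u)=I\big(\mathbf x_k;\sqrt u\,\mathbf x_k+\mathbf g_1\,\big|\,W_k\big).$$

For $\mathbf u=\alpha_1\mathbf x_1+\alpha_2\mathbf x_2+\mathbf g_\nu$ with $\nu>0$, call $s=\alpha_1^2P_1+\alpha_2^2P_2+\nu$ the *nominal variance* of $\mathbf u$. Since the inputs are independent and have zero mean,

$$h(\mathbf u)=\frac n2\log(2\pi es)+\frac{\alpha_1^2\eta_1+\alpha_2^2\eta_2}{s}-D_s(\mathbf u).\tag{8}$$

If only $\alpha_k$ is nonzero, then $D_s(\mathbf u)=\varphi_k(\alpha_k^2P_k/s)$. We write $D(\mathbf u)$ for $D_s(\mathbf u)$ when $s$ is the nominal variance.

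The first two lemmas are known.

**Lemma 1** ([19], [20]). The function $\varphi_k$ is nonnegative and convex on $[0,1)$, with $\varphi_k(0)=0$. In particular, $\varphi_k(\theta)/\theta$ is nondecreasing. The function $f_k$ is nondecreasing and concave.

Indeed, with $\theta=e^{-2r}$, $\varphi_k$ is the relative entropy along the Ornstein–Uhlenbeck flow. Its derivative in $\theta$ is $e^{2r}/2$ times the relative Fisher information, and this product is nonincreasing in $r$. The derivative of $f_k$ is half a minimum mean-square error, which is nonincreasing in $u$.

**Lemma 2** ([21], [22]). Let $\mathbf u$ and $\mathbf v$ be independent with finite second moments, each containing an independent nondegenerate Gaussian summand. For $0<\lambda<1$ and $\tau>0$,

$$\begin{aligned}h(\mathbf u+\mathbf v)\ge{}&h(\mathbf u+\mathbf v+\mathbf g_\tau)+\lambda\big[h(\mathbf u)-h(\mathbf u+\mathbf g_{\lambda\tau})\big]\\&+(1-\lambda)\big[h(\mathbf v)-h(\mathbf v+\mathbf g_{(1-\lambda)\tau})\big].\end{aligned}\tag{9}$$

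If both vectors have zero mean, then for every $s>0$,

$$D_s(\mathbf u+\mathbf v)\le\lambda D_{\lambda s}(\mathbf u)+(1-\lambda)D_{(1-\lambda)s}(\mathbf v).\tag{10}$$

Inequality (9) follows from de Bruijn's identity by integrating the Fisher information inequality

$$J(\mathbf u+\mathbf v+\mathbf g_r)\le\lambda^2J(\mathbf u+\mathbf g_{\lambda r})+(1-\lambda)^2J(\mathbf v+\mathbf g_{(1-\lambda)r})$$

over $0\le r\le\tau$. Inequality (10) is Lieb's form of the entropy power inequality.

The next lemma uses the nonlinear genie. It replaces arbitrary noise by slightly stronger Gaussian noise, at a cost linear in the divergence.

**Lemma 3.** Let $\mathbf n$ be independent of $(W_k,\mathbf x_k)$, let $v>s>0$, and suppose $D_s(\mathbf n)<\infty$. Then

$$I(\mathbf x_k;\mathbf x_k+\mathbf n\,|\,W_k)\ge f_k(1/v)-\frac{sD_s(\mathbf n)}{v-s},\tag{11}$$

$$D_{P_k+s}(\mathbf x_k+\mathbf n)\ge\varphi_k\Big(\frac{P_k}{P_k+v}\Big)-\frac{sD_s(\mathbf n)}{v-s}.\tag{12}$$

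Proof: See Appendix A.

The next lemma uses a linear genie chosen as in [16].

**Lemma 4.** Let $0<c<1$, and put

$$\xi=cbP_1,\qquad \lambda=\frac{1+P_2}{1+P_2+\xi},\qquad \kappa=\frac{(1-c)(1+\xi)}c.$$

If $\kappa\le1$, then

$$D(\mathbf y_2)\le\lambda\,\varphi_2\Big(\frac{P_2}{1+P_2}\Big)+(1-\lambda+\kappa)\,\varphi_1(c).$$

Proof: See Appendix B.

The last lemma limits what user 2 can gain from randomness in its encoder.

**Lemma 5.** Let $0<t<1/b$, and suppose $\rho=\sqrt{2(1-bt)/s_2}\ge1+a$. Put $m=b(P_1+t)\,\varphi_1\big(P_1/(P_1+t)\big)$. Then

$$2h(\mathbf y_2|W_2)\ge n\log(2\pi es_2)+\frac{2b\eta_1}{s_2}+f_2(1)+f_2(a)-m\left[\frac2{s_2}+\frac{a\rho^2}{(\rho-1)^2}\right].$$

The same statement holds with the users interchanged.

Proof: See Appendix C.

### B. Proof of Theorem 1 and Proposition 1

Since $bs_1<1$, the rate $R_J$ is positive and hence achievable. For the converse, put

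$$\mathbf n_1=\sqrt a\,\mathbf x_2+\mathbf z_1,\qquad \delta=\varphi_2\Big(\frac{P_2}{1+P_2}\Big),\qquad \mu=s_1D(\mathbf n_1).$$

Lemma 1 and $a<1$ give

$$\mu=s_1\varphi_2(aP_2/s_1)\le a(1+P_2)\,\delta.\tag{13}$$

By Fano's inequality, the secrecy constraint and the Markov chain $W_1\to\mathbf x_1\to(\mathbf y_1,\mathbf y_2)$,

$$\begin{aligned}nR_1-o(n)&\le I(W_1;\mathbf y_1)-I(W_1;\mathbf y_2)\\&=\big[I(\mathbf x_1;\mathbf y_1)-I(\mathbf x_1;\mathbf y_2)\big]+\big[I(\mathbf x_1;\mathbf y_2|W_1)-I(\mathbf x_1;\mathbf y_1|W_1)\big].\end{aligned}\tag{14}$$

Consider the second bracket. Since $\mathbf x_2$ is independent of $(W_1,\mathbf x_1)$,

$$I(\mathbf x_1;\mathbf y_2|W_1)\le I(\mathbf x_1;\mathbf y_2|W_1,\mathbf x_2)=f_1(b).$$

Applying (11) with $\mathbf n=\mathbf n_1$, $s=s_1$ and $v=1/b$ gives

$$I(\mathbf x_1;\mathbf y_2|W_1)-I(\mathbf x_1;\mathbf y_1|W_1)\le\frac{b\mu}{1-bs_1}.\tag{15}$$

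The first bracket is $h(\mathbf y_1)-h(\mathbf n_1)-h(\mathbf y_2)+h(\mathbf x_2+\mathbf z_2)$. By (8), it equals

$$nR_J+\ell_1\eta_1+\ell_2\eta_2-D(\mathbf y_1)+\frac\mu{s_1}+D(\mathbf y_2)-\delta,\tag{16}$$

where

$$\ell_1=\frac1{P_1+s_1}-\frac b{P_2+s_2},\qquad \ell_2=\frac a{P_1+s_1}-\frac a{s_1}+\frac{bP_1}{(1+P_2)(P_2+s_2)}.$$

Here $\ell_1\ge0$ because $bs_1<1$. Also, (4) and $\xi\le bP_1$ imply $a(1+P_2)/s_1\le bP_1/(P_2+s_2)$, so $\ell_2\ge0$. Thus $\ell_1\eta_1+\ell_2\eta_2\le0$.

Let $c=P_1/(P_1+t)$. Inequality (12) with $v=t$ gives

$$D(\mathbf y_1)\ge\varphi_1(c)-\frac\mu{t-s_1}.\tag{17}$$

For this $c$, the quantity $\xi$ in Lemma 4 agrees with that in Theorem 1, and $\kappa=t(1+\xi)/P_1$. Condition (3) says exactly that $\kappa\le\lambda$. Therefore

$$D(\mathbf y_2)\le\lambda\delta+\varphi_1(c).\tag{18}$$

On substituting (15)–(18) into (14), the terms $\varphi_1(c)$ cancel, and

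$$nR_1-o(n)\le nR_J+\mu\left[\frac1{s_1}+\frac1{t-s_1}+\frac b{1-bs_1}\right]-\frac{\xi\,\delta}{1+P_2+\xi}.$$

By (13) and (4), the right side is at most $nR_J$. This proves Theorem 1.

For part 1 of Proposition 1, take $t=\sqrt{P_1}$. As $P_1\to\infty$ we have $b\to0$ and $\xi\to\gamma$, so $bs_1<1$, $t>s_1$ and (3) eventually hold. The two sides of (4) tend to $a(1+P_2)/s_1$ and $\gamma/(1+P_2+\gamma)$. The first limit is smaller than the second precisely when $a(1+P_2)^2<(1-a)\gamma$.

For part 2, note that $\ell_2=2\,\partial R_J/\partial P_2$. Under the reverse inequality, $\ell_2$ has a negative limit. For large $P_1$, a helper that slightly lowers its power therefore achieves more than $R_J$.

### C. Proof of Theorem 2 and Proposition 2

The ranges of $t_1$ and $t_2$ imply $bs_1<1$ and $as_2<1$. Both rates in (2) are then positive at $A=0$, so $R_W$ is achievable.

For the converse, secrecy and Fano's inequality give

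$$I(W_1;\mathbf y_2|W_2)\le I(W_1;\mathbf y_2)+H(W_2|\mathbf y_2)=o(n).$$

Hence $nR_1\le I(W_1;\mathbf y_1)-I(W_1;\mathbf y_2|W_2)+o(n)$. Adding the corresponding bound for $R_2$ yields

$$n(R_1+R_2)-o(n)\le\sum_{k=1}^2\big[h(\mathbf y_k)+h(\mathbf y_k|W_1,W_2)-2h(\mathbf y_k|W_k)\big].\tag{19}$$

The inputs are independent given the messages, so

$$\begin{aligned}h(\mathbf y_2|W_1,W_2)-h(\mathbf z_2)&=I(\mathbf x_1,\mathbf x_2;\mathbf y_2|W_1,W_2)\\&\le I(\mathbf x_1;\mathbf y_2|\mathbf x_2,W_1)+I(\mathbf x_2;\mathbf y_2|\mathbf x_1,W_2)\\&=f_1(b)+f_2(1).\end{aligned}\tag{20}$$

Similarly, $h(\mathbf y_1|W_1,W_2)-h(\mathbf z_1)\le f_1(1)+f_2(a)$.

Define

$$m_1=b(P_1+t_1)\,\varphi_1\Big(\frac{P_1}{P_1+t_1}\Big),\qquad m_2=a(P_2+t_2)\,\varphi_2\Big(\frac{P_2}{P_2+t_2}\Big).$$

Since $a(P_2+t_2)\le s_1$, Lemma 1 gives $s_1\varphi_2(aP_2/s_1)\le m_2$. Then (12) with $v=t_1$, and its counterpart for user 2, yield

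$$D(\mathbf y_1)\ge\frac{m_1}{b(P_1+t_1)}-\frac{m_2}{t_1-s_1},\qquad D(\mathbf y_2)\ge\frac{m_2}{a(P_2+t_2)}-\frac{m_1}{t_2-s_2}.\tag{21}$$

In (19), bound $h(\mathbf y_k)$ by (8) and (21), and bound $h(\mathbf y_k|W_1,W_2)$ by (20) and its counterpart. Bound $h(\mathbf y_k|W_k)$ by Lemma 5, which applies by (5). All terms involving $f_1$ and $f_2$ cancel, leaving

$$n(R_1+R_2)-o(n)\le nR_W+\sum_{k=1}^2(\beta_k\eta_k-\omega_km_k).$$

Here $\omega_1$ and $\omega_2$ are the left sides minus the right sides of (6) and (7), respectively, and

$$\beta_1=\frac1{P_1+s_1}+\frac b{P_2+s_2}-\frac{2b}{s_2},\qquad \beta_2=\frac1{P_2+s_2}+\frac a{P_1+s_1}-\frac{2a}{s_1}.$$

By hypothesis $\omega_k\ge0$. Condition (6) and $t_1>s_1$ give $1/(P_1+s_1)\ge2b/s_2$, so $\beta_1\ge0$. Likewise $\beta_2\ge0$. Since $\eta_k\le0$ and $m_k\ge0$, Theorem 2 follows.

For part 1 of Proposition 2, take $t_1=1/\sqrt b$ and $t_2=1/\sqrt a$. We have $\sqrt a,\sqrt b\le\epsilon/15$ and $s_k\le2-\epsilon$, so both $t_k$ lie in the required ranges. Moreover,

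$$2\ge\rho_k^2\ge\frac{2-2\epsilon/15}{2-\epsilon}\ge1+\frac{13\epsilon}{30}\ge\Big(1+\frac\epsilon6\Big)^2,$$

which gives (5). With $\gamma=bP_1\le1-\epsilon$,

$$\frac1{b(P_1+t_1)}-\frac2{s_2}=\frac{1-\gamma-2\sqrt b}{(\gamma+\sqrt b)(1+\gamma)}\ge\frac{13\epsilon}{30}.$$

The other two terms in (6) sum to at most $\epsilon/13+72\epsilon/250$, which is less than $13\epsilon/30$. Thus (6) holds, and (7) follows by symmetry.

For part 2, both rates in (2) are positive near $A=0$, and

$$\frac{d}{dA}\big[R_1(A)+R_2(A)\big]\Big|_{A=0}=\frac12\Big(1+a-\frac2{s_2}\Big).$$

This is positive if $(1+a)s_2>2$. The other case follows by interchanging the users.

## Appendix

### A. Proof of Lemma 3

By Talagrand's inequality [17], $\mathbf n$ can be coupled with $\mathbf n^*\sim\mathcal N(\mathbf 0,s\mathbf I)$ so that

$$E\|\mathbf n^*-\mathbf n\|^2\le2sD_s(\mathbf n).$$

Take this pair independent of $(W_k,\mathbf x_k)$, and define the genie signal

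$$\mathbf d=\mathbf n^*-\mathbf n+\mathbf g_{v-s}.$$

Then $\mathbf n+\mathbf d\sim\mathcal N(\mathbf 0,v\mathbf I)$ is independent of $(W_k,\mathbf x_k)$.

Given $(W_k,\mathbf x_k,\mathbf n,\mathbf n^*)$, the vector $\mathbf d$ is Gaussian with mean $\mathbf n^*-\mathbf n$. Its average conditional divergence from $\mathcal N(\mathbf 0,(v-s)\mathbf I)$ is therefore

$$\frac{E\|\mathbf n^*-\mathbf n\|^2}{2(v-s)}\le\frac{sD_s(\mathbf n)}{v-s}=:\zeta.$$

By convexity of divergence, the bound $\zeta$ remains valid when we condition on any function of these variables. In particular, $I(W_k,\mathbf x_k,\mathbf n;\mathbf d)\le\zeta$. Hence

$$\begin{aligned}f_k(1/v)&=I(\mathbf x_k;\mathbf x_k+\mathbf n+\mathbf d\,|\,W_k)\\&\le I(\mathbf x_k;\mathbf x_k+\mathbf n\,|\,W_k)+I(\mathbf x_k;\mathbf d\,|\,W_k,\mathbf x_k+\mathbf n)\\&\le I(\mathbf x_k;\mathbf x_k+\mathbf n\,|\,W_k)+\zeta,\end{aligned}$$

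which is (11).

Next, compare $(\mathbf x_k+\mathbf n,\mathbf d)$ with a pair of independent Gaussian vectors of variances $P_k+s$ and $v-s$. By the chain rule, the divergence is at most $D_{P_k+s}(\mathbf x_k+\mathbf n)+\zeta$. Adding the two components cannot increase it, and this gives (12).

### B. Proof of Lemma 4

Let $\gamma=bP_1$, and let $\mathbf g$ be an independent Gaussian vector of variance $c(1-c)\gamma$. Define

$$\mathbf v=c\sqrt b\,\mathbf x_1+\mathbf g,\qquad \mathbf d=(1-c)\sqrt b\,\mathbf x_1-\mathbf g,\qquad \mathbf w=\mathbf v+\mathbf z_2.$$

Then $\mathbf y_2=(\mathbf x_2+\mathbf w)+\mathbf d$. The nominal variances of $\mathbf v$, $\mathbf d$ and $\mathbf w$ are $\xi$, $(1-c)\gamma$ and $1+\xi$, respectively.

The variance of $\mathbf g$ is chosen so that $\mathbf w$ and $\mathbf d$ are independent when $\mathbf x_1\sim\mathcal N(\mathbf 0,P_1\mathbf I)$. For that input, $\mathbf x_2\to\mathbf x_2+\mathbf w\to\mathbf y_2$ is a Markov chain. Also, $\mathbf w$ and $\mathbf d$ then explain the fractions

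$$\theta=\frac{c\xi}{1+\xi}\qquad\text{and}\qquad1-c$$

of the variance of $\mathbf x_1$. Being independent, they jointly explain the fraction $\theta'=\theta+1-c$.

Whitening the noise in $(\mathbf w,\mathbf d)$, rotating and rescaling thus gives an invertible linear map from this pair to

$$\big(\sqrt{\theta'/P_1}\,\mathbf x_1+\mathbf g_{1-\theta'},\ \mathbf g_1\big).$$

The map does not depend on the law of $\mathbf x_1$. For the actual input, the divergence of $(\mathbf w,\mathbf d)$ from its nominal product law is therefore $\varphi_1(\theta')$. Since $D(\mathbf w)=\varphi_1(\theta)$, the conditional divergence of $\mathbf d$ given $\mathbf w$ is $\varphi_1(\theta')-\varphi_1(\theta)$.

The vector $\mathbf x_2$ is independent of $(\mathbf w,\mathbf d)$. By convexity, conditioning on $\mathbf x_2+\mathbf w$ instead of $\mathbf w$ does not increase this conditional divergence. Data processing and the chain rule give

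$$D(\mathbf y_2)\le D(\mathbf x_2+\mathbf w)+\varphi_1(\theta')-\varphi_1(\theta).\tag{22}$$

Applying (10) to $\mathbf x_2+\mathbf z_2$ and $\mathbf v$, with $s=1+P_2+\xi$, gives

$$D(\mathbf x_2+\mathbf w)\le\lambda\,\varphi_2\Big(\frac{P_2}{1+P_2}\Big)+(1-\lambda)\varphi_1(c).\tag{23}$$

Finally, $c-\theta=c/(1+\xi)$, so $\theta'=(1-\kappa)\theta+\kappa c$. Since $\kappa\le1$, Lemma 1 gives

$$\varphi_1(\theta')-\varphi_1(\theta)\le\kappa\big[\varphi_1(c)-\varphi_1(\theta)\big]\le\kappa\varphi_1(c).$$

Combining this with (22) and (23) proves the lemma.

### C. Proof of Lemma 5

Write $s=s_2$, and put

$$\lambda=\frac{\rho^2}2=\frac{1-bt}s,\qquad v=\frac{\rho-1}{a\lambda}.$$

The hypothesis gives $\frac12<\lambda<1$ and $v\ge1/\lambda>s$. Direct calculation shows that

$$\frac1{\rho v}=\frac12\Big(\frac1{\lambda v}+a\Big),\qquad \frac1{\rho v-v}=\frac{a\rho^2}{2(\rho-1)^2}.\tag{24}$$

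For $r\ge(1-\lambda)s=b(P_1+t)$, let $\mathbf n(r)=\sqrt b\,\mathbf x_1+\mathbf g_{r-bP_1}$, which has nominal variance $r$. Put $\psi(r)=\varphi_1(bP_1/r)$. By (8),

$$h(\mathbf n(r))=\frac n2\log(2\pi er)+\frac{b\eta_1}r-\psi(r).\tag{25}$$

By Lemma 1, $r\psi(r)$ is nonincreasing. Its value at $r=(1-\lambda)s$ is $m$.

Split $\mathbf z_2$ into independent parts of variances $1-bt$ and $bt$. Then $\mathbf y_2=\mathbf u+\mathbf n((1-\lambda)s)$, where $\mathbf u=\mathbf x_2+\mathbf g_{\lambda s}$. Apply (9) with $\tau=v-s$ for each value of $W_2$, and average:

$$\begin{aligned}h(\mathbf y_2|W_2)\ge{}&h(\mathbf x_2+\mathbf n(v)|W_2)+\lambda\Big[f_2\Big(\frac1{\lambda s}\Big)-f_2\Big(\frac1{\lambda v}\Big)+\frac n2\log\frac sv\Big]\\&+(1-\lambda)\big[h(\mathbf n((1-\lambda)s))-h(\mathbf n((1-\lambda)v))\big].\end{aligned}\tag{26}$$

Inequality (11), with the variances $v$ and $\rho v$ in place of $s$ and $v$, gives

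$$h(\mathbf x_2+\mathbf n(v)|W_2)\ge h(\mathbf n(v))+f_2\Big(\frac1{\rho v}\Big)-\frac m{\rho v-v}.\tag{27}$$

Substitute (25) and (27) into (26), and collect three groups of terms.

*Logarithmic and power terms.* These sum to $\frac n2\log(2\pi es)+b\eta_1/s$.

*Divergence terms.* Since $(1-\lambda)\psi((1-\lambda)v)\ge\psi(v)$, these satisfy

$$-\psi(v)-\frac m{\rho v-v}-\frac ms+(1-\lambda)\psi((1-\lambda)v)\ge-\frac ms-\frac m{\rho v-v}.$$

*Terms in $f_2$.* We use $2\lambda\ge1$, $v\ge s$, concavity together with (24), and $\lambda s\le1$:

$$\begin{aligned}&2\lambda\Big[f_2\Big(\frac1{\lambda s}\Big)-f_2\Big(\frac1{\lambda v}\Big)\Big]+2f_2\Big(\frac1{\rho v}\Big)\\&\qquad\ge\Big[f_2\Big(\frac1{\lambda s}\Big)-f_2\Big(\frac1{\lambda v}\Big)\Big]+f_2\Big(\frac1{\lambda v}\Big)+f_2(a)\\&\qquad\ge f_2(1)+f_2(a).\end{aligned}$$

Doubling (26) and using the second identity in (24) completes the proof.

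## References

[1] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[2] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] X. Tang, R. Liu, P. Spasojević and H. V. Poor, "Interference assisted secret communication," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] R. Liu, I. Marić, P. Spasojević and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] Z. Li, R. D. Yates and W. Trappe, "Secrecy capacity region of a class of one-sided interference channel," *Proc. IEEE ISIT*, 2008.

[6] X. He and A. Yener, "A new outer bound for the Gaussian interference channel with confidential messages," *Proc. CISS*, 2009.

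[7] X. He and A. Yener, "Providing secrecy with structured codes: Two-user Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[8] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[9] C. Geng and S. A. Jafar, "Secure GDoF of K-user Gaussian interference channels: When secrecy incurs no penalty," *IEEE Commun. Lett.*, vol. 19, 2015.

[10] J. Chen, "Secure communication over interference channel: To jam or not to jam?" *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[11] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[12] X. Shang, G. Kramer and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

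[14] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[15] X. Qu, L. Fan, J. Chen, J. Wang and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489, 2026.

[16] X. Shang, B. Chen, G. Kramer and H. V. Poor, "Capacity regions and sum-rate capacities of vector Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[17] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[18] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[19] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

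[20] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[21] A. Dembo, T. M. Cover and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[22] O. Rioul, "Information theoretic proofs of entropy power inequalities," *IEEE Trans. Inf. Theory*, vol. 57, 2011.
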